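\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[theo]{Question}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}

\title[Higher Du Bois singularities beyond complete intersections]{Higher Du Bois and higher rational singularities that are not complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion, in terms of the conormal bundle, for the K\"ahler differentials on an affine cone to agree with its Du Bois complexes.

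Using it we show that strictly $4$-Du Bois and strictly $3$-rational singularities need not be local complete intersections. We determine the exact level of both properties for the cone over every rational homogeneous variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a complex variety of dimension $n$. If $Z$ is singular, several objects can take the place of the bundle of $p$-forms. Algebra provides the K\"ahler differentials $\Omega^p_Z$, and Hodge theory provides the Du Bois complex $\DB^p_Z$ \cite{DuBois}. Writing $\mathbf D=R\mathcal Hom(-,\omega_Z^\bullet)[-n]$, we have natural maps
\[\Omega^p_Z\longrightarrow \DB^p_Z\longrightarrow \mathbf D(\DB_Z^{n-p}).\]
One calls $Z$ \emph{strictly $k$-Du Bois} if the first map is a quasi-isomorphism for all $p\le k$, and \emph{strictly $k$-rational} if the composition is. For $k=0$ these are the Du Bois and the rational singularities.

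These conditions were introduced in \cite{MOPW,JKSY,FL}, where they are used to compare singular varieties with smooth ones, for instance in families. Almost all of the theory concerns local complete intersections. The word ``strictly'' is due to Shen, Venkatesh and Vo \cite{SVV}, who proposed weaker notions because the original ones are so restrictive for other varieties. One would like to know how much is left of them in general.

\begin{que}\label{quest}
If $Z$ is strictly $2$-Du Bois or strictly $1$-rational, is $Z$ a local complete intersection?
\end{que}

For local complete intersections both conditions are governed by one number.

\begin{theo}[\cite{MP,CDMO,CDM}]
Let $Z$ be a local complete intersection of codimension $r$ in a smooth variety, with minimal exponent $\tilde\alpha$. Then $Z$ is strictly $k$-Du Bois if and only if $\tilde\alpha\ge k+r$, and strictly $k$-rational if and only if $\tilde\alpha>k+r$.
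\end{theo}

Outside this class even the existence of strictly $1$-Du Bois varieties was unclear, and it was discussed at an AIM workshop in 2024. Kim, Perlman and Raychaudhury recently gave the first examples, the generic determinantal varieties \cite[Theorem~A]{KPR}. They report that Chen, Dirks and Olano found these independently, and Li and Ning special cases. However, they also show that these varieties are neither strictly $2$-Du Bois nor strictly $1$-rational.

We will see that the answer to Question~\ref{quest} is negative, even for strictly $4$-Du Bois and strictly $3$-rational singularities. Our examples are cones. Wahl \cite[Proposition~1.4]{Wahl} and Greb and Rollenske \cite{GR} related torsion in $\Omega^1$ on a cone to the square of the ideal sheaf. The following criterion extends their argument to $p$-forms and to the Du Bois complexes.

\begin{theo}\label{main}
Let $X\subset\PP^N$ be a smooth, projectively normal variety of positive dimension, whose ideal sheaf satisfies $H^1(\PP^N,\cI^2(t))=0$ for all $t$. Put $\cS=(\cI/\cI^2)(2)$ and let $\delta\ge2$ be an integer. Assume that for all $i\ge0$
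\begin{equation}\label{V}
H^j(X,\Sym^i\cS\otimes\cO(u))=0\quad\text{if }0<j<\delta,\text{ or if }j>0\text{ and }u>-\delta.
\end{equation}
Then on the affine cone $C_X$ the sheaf $\Omega^p_{C_X}$ is reflexive for $p<\delta$. The cone is strictly $k$-Du Bois for $2k\le\delta$ and strictly $k$-rational for $2k<\delta$.

Both bounds on $k$ are sharp if in addition
\begin{equation}\label{N}
H^\delta(X,\Sym^i\cS\otimes\cO(-\delta))\ne0\quad\text{whenever }2i\ge\delta.
\end{equation}
\end{theo}

The proof occupies Sections~\ref{cones} and~\ref{dubois}. In the last section we turn to homogeneous varieties, where the criterion turns out to find all examples. We write $Q^m$ for the smooth quadric of dimension $m$, $\IG(2,2m)$ for the symplectic Grassmannian, $\mathbb S_{10}\subset\PP^{15}$ for the spinor tenfold and $\mathbb{OP}^2\subset\PP^{26}$ for the Cayley plane.

\begin{theo}\label{class}
Let $X=G/P$ be a rational homogeneous variety, embedded by a complete linear system, and assume that $C_X$ is singular. Then $C_X$ is strictly $1$-Du Bois if and only if $X$ appears in Table~\ref{tab}. In this case it is strictly $k$-Du Bois if and only if $2k\le\delta$, and strictly $k$-rational if and only if $2k<\delta$.

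In particular, the cone over the Cayley plane is strictly $4$-Du Bois and strictly $3$-rational, but not a local complete intersection.
\end{theo}

\begin{table}[ht]
\caption{The singular, strictly $1$-Du Bois homogeneous cones. The last two columns give the largest possible $k$.}\label{tab}
\begin{tabular}{lccccc}
$X$ & $\dim C_X$ & lci & $\delta$ & Du Bois & rational\\
\hline
$Q^m$, $m\ge2$ & $m+1$ & yes & $m$ & $\lfloor m/2\rfloor$ & $\lfloor (m-1)/2\rfloor$\\
$\PP^a\times\PP^b$, $ab\ge2$ & $a+b+1$ & no & 2 & 1 & 0\\
$\IG(2,2m)$, $m\ge3$ & $4m-4$ & no & 3 & 1 & 1\\
$\Gr(2,m)$, $m\ge5$ & $2m-3$ & no & 4 & 2 & 1\\
$\mathbb S_{10}$ & 11 & no & 6 & 3 & 2\\
$F_4/P_4$ & 16 & no & 7 & 3 & 3\\
$\mathbb{OP}^2$ & 17 & no & 8 & 4 & 3
\end{tabular}
\end{table}

All varieties in the table carry their minimal embedding. The second row is the rank one case of \cite{KPR}.

\begin{rem}
By Theorem~\ref{class} the levels $4$ and $3$ cannot be improved using homogeneous cones. We do not know whether an arbitrary strictly $5$-Du Bois or strictly $4$-rational variety is a local complete intersection.

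Linear sections give examples of smaller dimension. In Proposition~\ref{five} we find a strictly $2$-Du Bois fivefold that is not a local complete intersection. Five is also the smallest dimension in which a singular local complete intersection can be strictly $2$-Du Bois \cite{MP}.
\end{rem}

\section{K\"ahler differentials on cones}\label{cones}

In this section we prove the first assertion of Theorem~\ref{main}. Let $X\subset\PP^N$ be smooth, projectively normal and of positive dimension. Let $V$ be the space of linear forms and $R=\Sym V/I$ the homogeneous coordinate ring. We write $H^j_*(\mathcal F)=\bigoplus_t H^j(X,\mathcal F(t))$ and $\Gamma_*=H^0_*$, so that $R=\Gamma_*(\cO_X)$. We abbreviate $\Sym^i\cS\otimes\cO(u)$ to $\Sym^i\cS(u)$.

By projective normality, the vanishing of all $H^1(\cI^2(t))$ is equivalent to the condition
\begin{equation}\label{surj}
I\longrightarrow\Gamma_*(\cI/\cI^2)\quad\text{is surjective,}
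\end{equation}
which we assume throughout this section.

Let $\cP$ be the vector bundle on $X$ associated with the graded module $\Omega^1_R$, and put $\cP^p=\Lambda^p\cP$. Then $\Gamma_*(\cP^p)$ is the module of $p$-forms on the complement of the vertex. As $C_X$ is normal, it is the reflexive hull of $\Omega^p_R$. We have to study the restriction map
\[\phi_p\colon\Omega^p_R\longrightarrow\Gamma_*(\cP^p).\]

The conormal sequence of the cone gives an exact sequence of vector bundles
\[0\to\cI/\cI^2\to V\otimes\cO_X(-1)\to\cP\to0.\]
Its $p$th exterior power is a resolution
\begin{equation}\label{res}
0\to K_p\to\dots\to K_0\to\cP^p\to0,\qquad K_i=\Lambda^{p-i}V\otimes\Sym^i\cS(-p-i).
\end{equation}
We break it up into short exact sequences
\begin{equation}\label{short}
0\to B_{i+1}\to K_i\to B_i\to0,
\end{equation}
where $B_0=\cP^p$, $B_p=K_p$ and $B_{p+1}=0$.

\begin{lem}\label{refl}
If $H^j_*(\Sym^i\cS)=0$ for $1\le j\le i\le p$, then $\phi_p$ is bijective.
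\end{lem}

\begin{proof}
We may assume $p\ge1$. Descending induction on $i$ in \eqref{short} gives $H^j_*(B_i)=0$ for $1\le j\le i$. In particular $H^1_*(B_1)=H^1_*(B_2)=0$, and therefore the sequence
\[\Lambda^{p-1}V\otimes\Gamma_*(\cI/\cI^2)\to\Lambda^pV\otimes R\to\Gamma_*(\cP^p)\to0\]
is exact. By \eqref{surj} the image of the first map is spanned by the forms $df\wedge\eta$ with $f\in I$ and $\eta\in\Lambda^{p-1}V$. Its cokernel is thus $\Omega^p_R$.
\end{proof}

Under \eqref{V} the lemma applies to every $p<\delta$, which proves the reflexivity statement in Theorem~\ref{main}. The same resolution controls the higher cohomology of $\cP^p$.

\begin{lem}\label{shift}
Let $p\ge1$, and let $m$ be an integer such that $\Sym^i\cS(m-p-i)$ has no higher cohomology for $0\le i<p$. Then
\[H^j(X,\cP^p(m))\cong H^{j+p}(X,\Sym^p\cS(m-2p))\quad\text{for }j\ge1,\]
and the cokernel of $\phi_p$ in degree $m$ is isomorphic to $H^p(X,\Sym^p\cS(m-2p))$.
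\end{lem}

\begin{proof}
Twist \eqref{short} by $\cO(m)$. For $i<p$ and $j\ge1$ the connecting map $H^j(B_i(m))\to H^{j+1}(B_{i+1}(m))$ is bijective. This gives the first claim. In degree $m$ the image of $\phi_p$ is the image of $H^0(K_0(m))$. So its cokernel is $H^1(B_1(m))\cong H^p(B_p(m))$.
\end{proof}

\section{Du Bois complexes of cones and of retracts}\label{dubois}

We recall the description of the Du Bois complexes of an isolated singularity and use it to finish the proof of Theorem~\ref{main}.

\begin{theo}[\cite{Steenbrink}]
Let $Z$ be a variety of dimension $n$ that is smooth outside a point $z$. Let $\pi\colon Y\to Z$ be a log resolution which is an isomorphism outside $z$, and let $E$ be the reduced divisor $\pi^{-1}(z)$. Then
\[\DB^p_Z\simeq R\pi_*\Omega^p_Y(\log E)(-E)\quad\text{for }p\ge1.\]
\end{theo}

By Grothendieck duality it follows that $\mathbf D(\DB^{n-p}_Z)\simeq R\pi_*\Omega^p_Y(\log E)$ for $p<n$.

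For $Z=C_X$ we take for $Y$ the total space of $\cO_X(-1)$, with zero section $E$. The bundle $\Omega^1_Y(\log E)$ is generated by the forms invariant under scaling, so it is the pull-back of $\cP$. Pushing forward to $X$ gives the following known formulas, compare \cite{SVV}.

\begin{cor}\label{formula}
For $1\le p\le\dim X$ and $n=\dim C_X$ we have
\[\mathcal H^j(\DB^p_{C_X})=\bigoplus_{m\ge1}H^j(X,\cP^p(m)),\qquad
\mathcal H^j(\mathbf D(\DB^{n-p}_{C_X}))=\bigoplus_{m\ge0}H^j(X,\cP^p(m)).\]
For $j=0$ the natural maps from $\Omega^p_R$ are induced by $\phi_p$.
\end{cor}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The case $i=0$ of \eqref{V} shows that $\delta\le\dim X$ and that $\cO_X(m)$ has no higher cohomology for $m\ge0$. Hence the normal variety $C_X$ has rational singularities, and so it is Du Bois \cite{Kovacs}. This settles $p=0$.

Now let $p\ge1$. By \eqref{V}, Lemma~\ref{shift} applies for all $m\ge2p-\delta$. It gives
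\[H^j(X,\cP^p(m))=0\quad\text{for }j\ge1\text{ and }m>2p-\delta.\]
This range contains every $m\ge1$ if $2p\le\delta$, and every $m\ge0$ if $2p<\delta$. In both cases $p<\delta$, so $\phi_p$ is bijective. The two modules for $j=0$ in Corollary~\ref{formula} lie between the image of $\phi_p$ and $\Gamma_*(\cP^p)$, and are therefore equal to $\Omega^p_R$. This proves both positive statements.

Finally assume \eqref{N}. Let $\delta/2\le p\le\delta$ and $m=2p-\delta$. Lemma~\ref{shift} shows that $H^{\delta-p}(X,\cP^p(m))\ne0$ if $p<\delta$, and that $\phi_p$ is not surjective in degree $m$ if $p=\delta$. For $p=\lfloor\delta/2\rfloor+1$ we have $m\ge1$, so $C_X$ is not strictly $p$-Du Bois. For $p=\lceil\delta/2\rceil$ we have $m\ge0$, so $C_X$ is not strictly $p$-rational.
\end{proof}

To rule out the varieties missing from Table~\ref{tab} we will use a formal observation.

\begin{lem}\label{retract}
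Let $Z'\to Z\to Z'$ be morphisms of affine varieties whose composition is the identity. If $Z$ is strictly $k$-Du Bois, then so is $Z'$.
\end{lem}

\begin{proof}
The map $\Omega^p\to\DB^p$ is compatible with pull-back along arbitrary morphisms. Hence $\Gamma(Z',\Omega^p_{Z'})\to R\Gamma(Z',\DB^p_{Z'})$ is a retract of the corresponding map for $Z$. A retract of an isomorphism is an isomorphism.
\end{proof}

\section{Examples: Cones over homogeneous varieties}

In this section we prove Theorem~\ref{class}. After fixing notation we treat the varieties of Table~\ref{tab} in Proposition~\ref{good} and all the others in Proposition~\ref{others}. Related applications of Bott's theorem are due to Snow \cite{Snow}, for twisted forms on Hermitian symmetric spaces, to Christophersen and Ilten \cite{CI}, for the cotangent cohomology of Pl\"ucker cones, and to Manivel \cite{Manivel}, for bundles on the Cayley plane.

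\subsection{Basic properties}

Let $G$ be a simply connected semisimple group and $V_\lambda$ the irreducible representation of highest weight $\lambda\ne0$. Let $X=G/P$ be the closed orbit in the projective space whose linear forms are $V=V_\lambda$. It is classical that $X$ is projectively normal and that its ideal is generated by quadrics. We number Dynkin diagrams as in Bourbaki and write $\omega_i$ for the fundamental weights. A node is called \emph{marked} if it occurs in $\lambda$.

For a weight $\mu$ that is dominant for the Levi factor of $P$, let $\cE_\mu$ be the corresponding irreducible homogeneous bundle. We normalise so that $H^0(\cE_\mu)=V_\mu$ for dominant $\mu$. Then $\cE_\mu(u)=\cE_{\mu+u\lambda}$. Let $\rho$ be the sum of the fundamental weights. Bott's theorem \cite{Bott} says that $\cE_\mu$ has no cohomology if $\mu+\rho$ is orthogonal to a root. Otherwise exactly one cohomology group is non-zero, and its degree is the number of positive roots $\alpha$ with $\langle\mu+\rho,\alpha^\vee\rangle<0$.

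Let $J$ be a subdiagram containing a marked node, and let $X_J$ be the homogeneous variety defined by $J$ and the restriction of $\lambda$. Then
\begin{equation}\label{face}
C_{X_J}\text{ is a retract of }C_X.
\end{equation}
To see this, choose a dominant cocharacter that vanishes exactly on the simple roots in $J$. Multiply it by scalars so that its smallest weight on $V^*$ is zero. The resulting action preserves $C_X$. Its limit at zero is the projection onto the subspace of weight zero, which is the irreducible representation containing $C_{X_J}$. This projection maps the cone over the big cell of $X$ to the cone over the big cell of $X_J$, so it retracts $C_X$ onto $C_{X_J}$.

\subsection{The cones in Table~\ref{tab}}

\begin{prop}\label{good}
Every variety in Table~\ref{tab} satisfies all the assumptions of Theorem~\ref{main}, including \eqref{N}, with the stated value of $\delta$. Apart from the quadrics, the cones are not local complete intersections.
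\end{prop}

\begin{proof}
For $Q^m$ we have $\cS=\cO$ and the canonical bundle is $\cO(-m)$, so the claim is clear.

Next we treat the four other rows with $\delta=2h$ even. In each of them we choose a subdiagram $\Delta$ and a weight $\sigma$ as follows.
\[
\begin{array}{llllll}
X & G & \lambda & h & \Delta & \sigma\\ \hline
\PP^a\times\PP^b & A_a\times A_b & \omega_1+\omega_1' & 1 & \{1,1'\} & \omega_2+\omega_2'\\
\Gr(2,m) & A_{m-1} & \omega_2 & 2 & \{1,2,3\} & \omega_4\\
\mathbb S_{10} & D_5 & \omega_5 & 3 & \{2,3,4,5\} & \omega_1\\
\mathbb{OP}^2 & E_6 & \omega_1 & 4 & \{1,2,3,4,5\} & \omega_6
\end{array}
\]
On a factor $A_1$ we read $\omega_2$ as $0$. The diagram $\Delta$ has type $D_{h+1}$, and $\lambda$ restricts to the weight of its vector representation. So $\Delta$ has exactly $2h$ positive roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle=1$, and their heights are
\begin{equation}\label{heights}
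1,2,\dots,h,\ h,h+1,\dots,2h-1.
\end{equation}

By Lemma~\ref{summands} below we have $\cS=\cE_\sigma$. Hence $H^0((\cI/\cI^2)(t))$ is zero for $t<2$ and irreducible for $t\ge2$. In the second case the image of $I_t$ is non-zero, because $X$ is cut out by quadrics. This proves \eqref{surj}.

By the same lemma, it suffices to prove the vanishing \eqref{V} for $\cE_\mu(u)$, where $\mu$ is dominant and orthogonal to $\Delta$. For $u\ge0$ the weight $\mu+u\lambda$ is dominant, and there is no higher cohomology. The weight $\mu+u\lambda+\rho$ pairs with the roots in \eqref{heights} to $u$ plus their height. For $-\delta<u<0$ one of these numbers is zero, and all cohomology vanishes. For $u\le-\delta$ all $\delta$ of them are negative, and there is no cohomology below degree $\delta$.

For \eqref{N} we use the summand $\cE_{i\sigma}$ of $\Sym^i\cS$, where $i\ge h$. The weight $i\sigma-\delta\lambda+\rho$ is negative on the $\delta$ roots just considered. It is positive on the positive roots orthogonal to $\lambda$. Any other positive root $\alpha$ has $\langle\lambda,\alpha^\vee\rangle=1$ and is not supported on $\Delta$. Its support is connected, so it contains the path from a marked node to the node of $\sigma$ in the same component. This path has $h+1$ nodes, and thus
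\[\langle i\sigma-\delta\lambda+\rho,\alpha^\vee\rangle\ge i-2h+(h+1)>0.\]
Bott's theorem gives $H^\delta(\cE_{i\sigma}(-\delta))\ne0$.

In these four rows the numbers of independent quadrics are $\binom{a+1}2\binom{b+1}2$, $\binom m4$, $10$ and $27$. They exceed the codimensions $ab$, $\binom{m-2}2$, $5$ and $10$. So the cones are not complete intersections at the vertex.

The remaining varieties $X'=\IG(2,2m)$ and $X'=F_4/P_4$ are smooth hyperplane sections of $X=\Gr(2,2m)$ and $X=\mathbb{OP}^2$. The conormal bundle of $X'$ in the hyperplane is the restriction of that of $X$, so we have exact sequences
\begin{equation}\label{hyper}
0\to\Sym^i\cS(u-1)\to\Sym^i\cS(u)\to\Sym^i\cS_{X'}(u)\to0.
\end{equation}
Since $H^1_*(\cO_X)=H^1_*(\cS)=0$, projective normality and \eqref{surj} pass to $X'$. The long exact sequence gives \eqref{V} for $X'$ with $\delta-1$ in place of $\delta$. It also gives
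\[H^{\delta-1}(X',\Sym^i\cS_{X'}(1-\delta))\cong H^\delta(X,\Sym^i\cS(-\delta)).\]
As $\delta$ is even, $2i\ge\delta-1$ implies $2i\ge\delta$, and \eqref{N} holds for $X'$. Finally, $C_{X'}$ is a Cartier divisor in $C_X$ through the vertex, so it is not a local complete intersection either.
\end{proof}

\begin{lem}\label{summands}
In the four cases above $\cS=\cE_\sigma$. Moreover, $\Sym^i\cS$ is a direct sum of bundles $\cE_\mu(l)$, where $l\ge0$ and $\mu$ is dominant and orthogonal to $\Delta$.
\end{lem}

\begin{proof}
On $\PP^a\times\PP^b$ let $\cR,\cR'$ be the tautological subbundles of ranks $a,b$. Then $\cS=\cR\otimes\cR'(1)$. By Cauchy's formula \cite[Section~2.3]{Weyman}, the summands of $\Sym^i\cS$ correspond to partitions $\nu$ of $i$, and have weight $(i,\nu_1,\nu_2,\dots)$ on each factor. This has the required form with $l=i-\nu_1$.

On $\Gr(2,m)$ let $\cR$ be the tautological subbundle of rank $m-2$. Then $\cS=\Lambda^2\cR(1)$. By the formula for $\Sym^i\Lambda^2$ in the same reference, the summands have weights $(i,i,\nu_1,\nu_1,\nu_2,\nu_2,\dots)$, where $\nu$ is a partition of $i$. Again $l=i-\nu_1$. In both cases $i=1$ gives the weight $\sigma$.

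For $\mathbb S_{10}$ and $\mathbb{OP}^2$ the Levi factor splits $V^*$ into irreducible pieces of dimensions $1+10+5$ and $1+16+10$. The last piece is the normal space, so $\cS$ is irreducible. It is generated by $I_2\cong V_\sigma$, and hence $\cS=\cE_\sigma$. For $\mathbb S_{10}$ its fibre is a standard representation of $A_4$, so $\Sym^i\cS=\cE_{i\omega_1}$. For $\mathbb{OP}^2$ its fibre is the vector representation of $D_5$. The quadratic invariant has weight
\[2\omega_6-(2\alpha_6+2\alpha_5+2\alpha_4+\alpha_3+\alpha_2)=\omega_1.\]
The decomposition into harmonic polynomials therefore reads
\[\Sym^i\cS=\bigoplus_{0\le2l\le i}\cE_{(i-2l)\omega_6}(l).\qedhere\]
\end{proof}

\begin{prop}\label{five}
Let $X\subset\PP^9$ be the intersection of $\mathbb S_{10}$ with six general hyperplanes. Then the fivefold $C_X$ is strictly $2$-Du Bois and not a local complete intersection.
\end{prop}

\begin{proof}
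On $\mathbb S_{10}$ the weight $i\omega_1+u\omega_5+\rho$ pairs with the ten positive roots involving the marked node to the numbers
\[u+\{1,2,3,3,4,5\},\qquad u+i+\{4,5,6,7\}.\]
Let $i\le2$. These numbers are all positive for $u\ge0$, all negative for $u\le-i-8$, and include zero otherwise. So $\Sym^i\cS(u)$ has no cohomology in degrees $0<j<10$, and none in degree $10$ for $u>-i-8$.

Now apply \eqref{hyper} six times. As before, $X$ is projectively normal and satisfies \eqref{surj}, and its cone is not a local complete intersection. For $i\le2$ we obtain $H^j(X,\Sym^i\cS(u))=0$ if $0<j<4$, and also if $j=4$ and $u>-i-2$. In particular $C_X$ has rational singularities. Lemma~\ref{refl} shows that $\phi_1$ and $\phi_2$ are bijective. For $p\le2$ and $m\ge1$ we have $m-p-i>-i-2$, so $\cP^p(m)$ has no higher cohomology by Lemma~\ref{shift}. We conclude by Corollary~\ref{formula}.
\end{proof}

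\subsection{Torsion and cotorsion on the other cones}

We call the pair $(G,\lambda)$ \emph{bad} in the following two cases.
\begin{enumerate}
\item[(a)] $V_\lambda$ is symplectic and $2\lambda$ is not a root.
\item[(b)] $G$ is simple, $V_\lambda$ is self-dual, and $\lambda$ is at least as long as the highest root $\theta$.
\end{enumerate}
Note that (b) includes all adjoint representations.

\begin{lem}\label{bad}
If $(G,\lambda)$ is bad, then $C_X$ is not strictly $1$-Du Bois.
\end{lem}

\begin{proof}
Let $\beta$ be the invariant bilinear form on $V^*$ and $w\in C_X$ a highest weight vector. By self-duality $w$ has weight $\lambda$. The tangent space of $C_X$ at $w$ is $\mathfrak gw$.

Every alternating form $b\ne0$ on $V^*$ defines a K\"ahler differential $b(x,dx)$ of degree two. It is non-zero, because the relations of $\Omega^1_R$ in this degree are the differentials of quadrics, which are symmetric tensors. Suppose that $C_X$ is strictly $1$-Du Bois. Then $\Omega^1_R$ is torsion-free, so $b(x,dx)$ does not vanish identically on the orbit $Gw$.

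If $\beta$ is alternating, we take $b=\beta$ and find $\beta(w,\mathfrak gw)\ne0$. Then $2\lambda$ is a root, which contradicts both (a) and (b).

If $\beta$ is symmetric, we are in case (b). The forms $b=\beta(\xi\,\cdot\,,\cdot)$ with $\xi\in\mathfrak g$ are alternating and make up a non-zero $G$-stable space. Hence $\beta(\mathfrak gw,\mathfrak gw)\ne0$, and $2\lambda$ is a sum of two weights of $\mathfrak g$. Comparing lengths gives $\lambda=\theta$. So $Gw$ is the minimal nilpotent orbit. Its Kirillov--Kostant form $\varpi$ has degree one. Contracting with the Euler field gives $\eta\in H^0(X,\cP(1))$ with $d\eta=\varpi\ne0$. But K\"ahler $1$-forms of degree one are closed, so $\eta$ is not in the image of $\phi_1$. This contradicts Corollary~\ref{formula}.
\end{proof}

\begin{prop}\label{others}
If $C_X$ is strictly $1$-Du Bois, then $X$ is a linear space or appears in Table~\ref{tab}.
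\end{prop}

\begin{proof}
By \eqref{face} and Lemmas~\ref{retract} and~\ref{bad}, no subdiagram is bad. We discard the components without marked nodes. Since $(A_1,d\omega_1)$ is bad for $d\ge2$, all coefficients of $\lambda$ are $0$ or $1$.

Suppose that a component has two marked nodes, and choose them at minimal distance. The path joining them has type $A_m$, $B_m$, $C_m$, $F_4$ or $G_2$, and exactly its two ends are marked. For $A_m$ this is the adjoint representation. In the other types all representations are self-dual and the weight is longer than $\theta$. Indeed, it is $(\frac32,\frac12,\dots,\frac12)$ for $B_m$, it is $(2,1,\dots,1)$ for $C_m$, and it is $\theta$ plus a fundamental weight for $F_4$ and $G_2$. So the path is bad. Thus each component carries one fundamental weight $\omega_i$.

The pairs $(B_m,\omega_m)$, $(C_m,\omega_1)$ and $(G_2,\omega_1)$ define the same embedded varieties as $(D_{m+1},\omega_{m+1})$, $(A_{2m-1},\omega_1)$ and $(B_3,\omega_1)$, and we replace them by these. We now go through the possible components.
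\begin{itemize}
\item In type $A_m$, if $3\le i\le m-2$ there is a subdiagram $(A_5,\omega_3)$, which is bad by (a). This leaves linear spaces and $\Gr(2,m+1)$.
\item In types $B_m$ with $2\le i\le m-1$ and $D_m$ with $2\le i\le m-2$, the nodes $i-1,\dots,m$ give an adjoint representation. The half-spin representations of $D_m$ with $m\ge6$ have a subdiagram $(D_6,\omega_6)$, which is bad by (a). This leaves quadrics and $\mathbb S_{10}$.
\item In type $C_m$, if $i\ge3$ the nodes $i-2,\dots,m$ give a pair $(C_r,\omega_3)$, which is bad by (a). This leaves $\IG(2,2m)$.
\item In type $E_m$, each node $3\le i<m$ is the adjoint node of a subdiagram of type $D$. The nodes $2$, $1$ and $8$ are the adjoint nodes of $E_6$, $E_7$ and $E_8$ respectively, and $(E_7,\omega_7)$ is bad by (a). This leaves $\omega_1$ and $\omega_6$ in $E_6$, which both give $\mathbb{OP}^2$.
\item The weights $\omega_1,\omega_2,\omega_3$ of $F_4$ and $\omega_2$ of $G_2$ are bad by (b). This leaves $F_4/P_4$.
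\end{itemize}
This proves the claim if there is one component.

Three components would give a subdiagram $A_1\times A_1\times A_1$ with all nodes marked, which is bad by (a). Suppose there are two, and that one of them does not define a linear space. That component has a subdiagram with a non-trivial orthogonal representation. For quadrics, $\IG(2,2m)$ and $F_4/P_4$ we take the whole component, and otherwise we take $\Delta$. Adding the marked node of the other component gives a symplectic representation, which is bad by (a). Hence $X=\PP^a\times\PP^b$.
\end{proof}

Theorem~\ref{class} follows from Theorem~\ref{main} and Propositions~\ref{good} and~\ref{others}.

\end{document}
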